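\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bu}{{\bf u}}
\newcommand{\bx}{{\bf x}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Radial Euler-Poisson flows with quadratic confinement]{A short proof of the global regularity criterion for radial pressureless Euler-Poisson flows with quadratic confinement}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Carrillo and Shu characterized the radial data for which the pressureless Euler-Poisson equations with quadratic confinement have a global smooth solution in dimension $d\ge 2$, $d\ne 4$. We give a short, elementary and self-contained proof of their criterion. The complex-analytic study of the period of the characteristics is replaced by one Riccati identity, which shows that different energy levels have different periods. The critical threshold then follows from the chain rule, without a local existence theory or a continuation argument. We also correct the statement on two small points, concerning the free boundary and the differentiability of the density.
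\end{abstract}

\section{Introduction}

This paper is about radial solutions of the system
\begin{equation}\label{eq}
\left\{\begin{aligned}
&\partial_t\rho+\nabla\cdot(\rho\bu)=0\\
&\partial_t\bu+\bu\cdot\nabla\bu=-\nabla N*\rho-\bx
\end{aligned}\right.
\end{equation}
for a density $\rho$ and a velocity $\bu$ on $\R^d$, $d\ge2$. The particles are held by a harmonic trap and repel each other through the Newtonian potential, which is $N(r)=-\frac1{2\pi}\ln r$ for $d=2$ and $N(r)=c_dr^{2-d}$ for $d\ge3$, where $r=|\bx|$. In both cases $N'(r)=-\kappa r^{1-d}$ with a constant $\kappa>0$, whose value plays no role. Our goal is a simple proof of the theorem of Carrillo and Shu \cite{CS}, which says exactly which radial data lead to a global smooth solution when $d\neq4$.

Critical thresholds for Euler-Poisson equations go back to \cite{ELT}, and radial flows in several dimensions are studied in \cite{WTB,Tan,BL,RT}. For \eqref{eq} the characteristics oscillate, and they cross unless their periods agree \cite{CS,R3}. The main difficulty is therefore to understand how the period depends on the energy. In \cite[Section 3]{CS} it is shown to be non-constant on every interval, by constructing a holomorphic extension and expanding the potential to fourth order. Rozanova \cite{R1} found independently that only simple waves can avoid blow-up, by an argument that is partly numerical for large data. In \cite{R2}, which also settles the case $d=4$, she reduced the characteristic system to a Li\'enard equation and deduced from Sabatini's criterion \cite{Sab} that the period is constant only for $d=1,4$.

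The same oscillator describes homothetic solutions of curvature flows, and in that setting its period is known to be monotone; see Andrews \cite{And}, and Abresch and Langer \cite{AL} for $d=2$. We use none of these results. Instead we prove what is needed in a few lines, with a substitution adapted from Sabatini's method (see Remark \ref{rem_s}).

\subsection{Radial equations \& Classes of solutions}

Write $\bu=u(t,r)\bx/r$ and $P=|S^{d-1}|r^{d-1}\rho$. By Newton's theorem, \eqref{eq} becomes
\begin{equation}\label{eqrad}
\partial_tP+\partial_r(Pu)=0,\qquad
\partial_tu+u\partial_ru=\kappa m\,r^{1-d}-r,\qquad
m(t,r)=\int_0^rP(t,r')\rd r'.
\end{equation}
As in \cite{CS}, the data $(P_0,u_0,R_0)$ are called \emph{consistent} if $P_0,u_0\in C^1([0,R_0])$, $P_0\ge0$, $u_0(0)=0$, and $r^{1-d}P_0$ has a positive limit and a vanishing derivative at $r=0$. (The last property will not be needed.) We set $m_0(r)=\int_0^rP_0$.

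\begin{definition}
A \emph{global bulk solution} consists of a positive function $R\in C^1([0,\infty))$ and two functions $m,u\in C^1(\Omega)$, $\Omega=\{t\ge0,\ 0\le r\le R(t)\}$, which take the initial values $R_0,m_0,u_0$ and satisfy $R'(t)=u(t,R(t))$, $m(t,0)=0$ and
\begin{equation}\label{eqm}
\partial_tm+u\partial_rm=0,\qquad \partial_tu+u\partial_ru=\kappa m\,r^{1-d}-r\qquad\text{for }0<r<R(t).
\end{equation}
It is called \emph{classical} if $P=\partial_rm$ also belongs to $C^1(\Omega)$.
\end{definition}

The classical solutions are exactly the global classical bulk solutions of \cite[Definition 1.2]{CS}. Indeed, the first equation in \eqref{eqm} is the continuity equation integrated in $r$, and there is no flux at the origin.\footnote{A continuous radial field has $u(t,0)=0$, but $(Pu)(t,0)=0$ also follows from \eqref{eqrad} itself when $P,u\in C^1(\Omega)$. For $d\ge3$ the equation for $u$ forces $m=O(r^2)$, so $P(t,0)=0$. For $d=2$ the pair $(P,u)(t,0)$ solves the linear system $\dot P=-(\partial_ru)P-(\partial_rP)u$, $\dot u=\kappa P-(\partial_ru)u$ with zero initial value.}

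\subsection{Main result}

Define
\[
V(y)=N(y)+\frac12y^2,\qquad H(y,v)=\frac12v^2+V(y),\qquad \cE(r,u;m)=H(m^{-1/d}r,\,m^{-1/d}u).
\]
Explicitly, $\cE=m^{-2/d}\big(\frac12u^2+mN(r)+\frac12r^2\big)$ for $d\ge3$, and the same expression plus $\frac1{4\pi}\ln m$ for $d=2$. With this notation one statement covers all dimensions.

\begin{theorem}\label{thm}
Let $d\ge2$, $d\ne4$, and let $(P_0,u_0,R_0)$ be consistent. A global bulk solution exists if and only if the following two conditions hold.
\begin{enumerate}
\item[(i)] $\cE(r,u_0(r);m_0(r))$ is equal to a constant $C_0$ for $0<r<R_0$.
\item[(ii)] Either $C_0=\min V$ and the data are stationary, or $C_0>\min V$ and
\begin{equation}\label{thr}
\min_{(\tilde r,\tilde u)\in\cK_r}\Big\{\theta(r)\tilde u+\frac{P_0(r)}{d\,m_0(r)}\tilde r\Big\}>0\qquad\text{for all }r\in(0,R_0],
\end{equation}
where $\cK_r=\{(\tilde r,\tilde u)\in(0,\infty)\times\R:\ \cE(\tilde r,\tilde u;m_0(r))=C_0\}$ and
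\begin{equation}\label{theta}
\theta=\frac{1-\frac{rP_0}{d\,m_0}}{u_0}\qquad\text{or}\qquad
\theta=\frac{\frac1dP_0u_0-m_0\partial_ru_0}{m_0\,(r-\kappa m_0r^{1-d})}.
\end{equation}
Under \textup{(i)} with $C_0>\min V$, the two denominators never vanish together, and the quotients agree wherever both are defined.
\end{enumerate}
The solution is unique. It is classical if and only if $r^{d-1}\partial_ru_0\in C^1([0,R_0])$, and in particular whenever $u_0\in C^2([0,R_0])$.
\end{theorem}

\begin{remark}\label{rem_compare}
This is \cite[Theorems 1.3 and 1.4]{CS}, with necessity proved for a larger class of solutions and with two corrections to the sufficiency. In \cite{CS}, \eqref{thr} is required only for $r<R_0$, and $P$ is asserted to be $C^1$ with no further condition on $u_0$. Remark \ref{rem_ex} shows by examples that neither correction can be omitted. Under the hypotheses exactly as stated in \cite{CS}, our proof still produces a solution for all time, with $m,u$ continuous on $\Omega$ and $C^1$ away from the free boundary.
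\end{remark}

\subsection{Idea of the proof \& Outline}

After rescaling by the enclosed mass, all characteristics solve the same oscillator equation. In Section \ref{sec_char} we first show that a global solution exists exactly when the flow map has a positive derivative. If (i) fails, the injectivity of the period (Lemma \ref{lem_T}) and the countability of $\mathbb Q$ give two nearby characteristics with incommensurable periods, and these must cross (Section \ref{sec_energy}). If (i) holds, all rescaled characteristics are time shifts of one function. Then $\theta$ is the derivative of the shift, and the expression in \eqref{thr} is the derivative of the flow map (Section \ref{sec_thr}). The $C^1$ regularity of $P$ is checked in Section \ref{sec_reg}, and Lemma \ref{lem_T} is proved in Section \ref{sec_T}.

The rescaling and the use of incommensurable periods come from \cite{CS}. In contrast with that paper, we need no regularity of the period function, no expansion at the equilibrium and no differential equation for $(P,\partial_ru)$. The only facts taken for granted are the basic theory of ODEs, the inverse function theorem and the density of the orbits of an irrational rotation.

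\section{Proof of Theorem \ref{thm} along the characteristics}\label{sec_char}

The potential $V$ is strictly convex, tends to $\infty$ at $0$ and at $\infty$, and has its minimum at $y_*=\kappa^{1/d}$. The oscillator
\begin{equation}\label{osc}
\ddot y=-V'(y)=\kappa y^{1-d}-y
\end{equation}
conserves $H(y,\dot y)$. Hence its solution $y(t;z)$ with initial value $(y,\dot y)=z\in(0,\infty)\times\R$ is global, positive and smooth in $(t,z)$. For $E>\min V$ the level set $\{H=E\}$ is a single closed orbit, along which $y$ oscillates between two values $y_-<y_*<y_+$. We write $T(E)$ for its period.

Given consistent data, put
\[
a(r)=m_0(r)^{1/d},\qquad z(r)=\frac{(r,u_0(r))}{a(r)},\qquad X(t,r)=a(r)\,y(t;z(r)).
\]
Then $X(\cdot,r)$ is the solution of
\begin{equation}\label{char}
\partial_t^2X=\kappa m_0(r)X^{1-d}-X,\qquad X(0,r)=r,\quad\partial_tX(0,r)=u_0(r).
\end{equation}
We have $a'/a=P_0/(d\,m_0)$. By consistency, $a/r$ has a positive limit and $ra'/a\to1$ as $r\to0$. So $a\in C^1([0,R_0])$ with $a'(0)>0$. It follows that $z$ and $az'=(1,u_0')-a'z$ extend continuously to $r=0$, with $z(0)=(1,u_0'(0))/a'(0)$ and $(az')(0)=0$. Therefore
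\begin{equation}\label{Xr}
\partial_rX=a'\,y(t;z)+\nabla_zy(t;z)\cdot\big((1,u_0')-a'z\big)
\end{equation}
is continuous up to $r=0$, where it is positive. The same formula with $\dot y$ in place of $y$ gives $\partial_r\partial_tX$. Thus $X$ and $\partial_tX$ belong to $C^1(\R\times[0,R_0])$.

\begin{lemma}\label{lem_flow}
A global bulk solution exists if and only if $\partial_rX(t,r)>0$ for all $t\ge0$ and $r\in(0,R_0]$. In that case it is unique, and it is given by
\begin{equation}\label{sol}
R(t)=X(t,R_0),\qquad m(t,X(t,r))=m_0(r),\qquad u(t,X(t,r))=\partial_tX(t,r).
\end{equation}
\end{lemma}

\begin{proof}
If $\partial_rX>0$, then $(t,r)\mapsto(t,X(t,r))$ is a $C^1$ diffeomorphism of $[0,\infty)\times[0,R_0]$ onto $\Omega$. So \eqref{sol} defines $m,u\in C^1(\Omega)$ with the required initial and boundary values. Differentiating \eqref{sol} in $t$ and using \eqref{char} gives \eqref{eqm}.

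Conversely, take a global bulk solution and let $\dot\xi=u(t,\xi)$, $\xi(0)=r\in(0,R_0]$. Since $u$ is $C^1$ and $R$ solves the same equation, $\xi$ cannot cross $R$. As long as $\xi>0$, the equations \eqref{eqm}, which extend to the free boundary by continuity, show that $m(t,\xi)=m_0(r)$ and that $\xi$ solves \eqref{char}. Hence $\xi=X(\cdot,r)$, which never vanishes, and \eqref{sol} holds for all $t\ge0$. Differentiating its last identity in $r$ gives $\partial_t(\partial_rX)=\partial_ru(t,X)\,\partial_rX$. As $\partial_rX(0,r)=1$, we get $\partial_rX>0$.
\end{proof}

\subsection{Analysis of the energy levels}\label{sec_energy}

The assumption $d\neq4$ enters only through the next lemma, which is proved in Section \ref{sec_T}.

\begin{lemma}\label{lem_T}
If $d\ge2$ and $d\ne4$, then $T$ is injective on $(\min V,\infty)$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm}, necessity of \textup{(i)}]
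Assume that a global bulk solution exists, and let $E(r)=H(z(r))=\cE(r,u_0(r);m_0(r))$. This function is $C^1$ on $(0,R_0)$. Suppose that $E'(r_0)\ne0$ at some point $r_0$. Then $E(r_0)>\min V$, so
\[
M:=\max_tX(t,r_0)>a(r_0)y_*.
\]
On a short interval $I=(r_0,r_0+\delta)$, the function $E$ is injective, $E>\min V$ and $ay_*<M$. By Lemma \ref{lem_T}, $T(E(r))$ takes uncountably many values on $I$. So there is $r_1\in I$ for which $T_0=T(E(r_0))$ and $T_1=T(E(r_1))$ have an irrational ratio.

Pick $t_0\ge0$ with $X(t_0,r_0)=M$. By Lemma \ref{lem_flow},
\[
X(t_0+nT_0,r_1)>X(t_0+nT_0,r_0)=M,\qquad n=0,1,2,\dots
\]
The times $t_0+nT_0$ are dense modulo $T_1$, so $X(t,r_1)\ge M$ for every $t$. But $X(\cdot,r_1)$ takes the value $a(r_1)y_*<M$. This contradiction shows that $E$ is constant.
\end{proof}

\subsection{The critical threshold}\label{sec_thr}

\begin{proof}[Proof of Theorem \ref{thm}, existence and uniqueness]
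We may now assume (i), which extends to $r=R_0$ by continuity. In view of Lemma \ref{lem_flow}, we have to show that (ii) is equivalent to $\partial_rX>0$. If $C_0=\min V$, then $z\equiv(y_*,0)$ and $X(t,r)=r$. The solution is stationary, and both conditions hold.

If $C_0>\min V$, fix a solution $Y$ of \eqref{osc} with energy $C_0$. Then $(Y,\dot Y)$ is a regular periodic parametrization of the curve $\{H=C_0\}$. The $C^1$ path $z$ lies on this curve, so $z(r)=(Y,\dot Y)(\tau(r))$ for some $\tau\in C^1((0,R_0])$. Consequently
\begin{equation}\label{shift}
X(t,r)=a(r)\,Y(t+\tau(r)),\qquad\text{and hence}\qquad
\partial_rX=\tau'\,\partial_tX+\frac{P_0}{d\,m_0}X.
\end{equation}
At $t=0$, the last identity and its time derivative read
\[
1=\tau'u_0+\frac{P_0}{d\,m_0}r,\qquad
\partial_ru_0=\tau'(\kappa m_0r^{1-d}-r)+\frac{P_0}{d\,m_0}u_0.
\]
The two coefficients of $\tau'$ are $a\dot Y(\tau)$ and $a\ddot Y(\tau)$, so they do not vanish together. Thus at least one quotient in \eqref{theta} is defined, and each of them equals $\tau'$ where it is defined. As $t$ runs over $[0,\infty)$, the point $(X,\partial_tX)(t,r)$ runs over all of $\cK_r$. By \eqref{shift}, the left-hand side of \eqref{thr} is therefore $\min_{t\ge0}\partial_rX(t,r)$, as required.
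\end{proof}

If \eqref{thr} is assumed only for $r<R_0$, then $X(t,\cdot)$ is still strictly increasing on $[0,R_0]$, and \eqref{sol} gives the solution described in Remark \ref{rem_compare}.

\subsection{Regularity of the density}\label{sec_reg}

\begin{proof}[Proof of Theorem \ref{thm}, last assertion]
By \eqref{sol} we have $P(t,X)=P_0/\partial_rX$. So the solution is classical exactly when $P_0/\partial_rX$ is $C^1$ on $[0,\infty)\times[0,R_0]$. Let $\cA$ be the set of $f\in C([0,R_0])$ with $r^{d-1}f\in C^1([0,R_0])$. Equivalently, $f$ is $C^1$ for $r>0$ and $r^{d-1}f'$ has a finite limit at $0$. By the chain rule, a smooth function of elements of $\cA$ lies in $\cA$. The set $\cA$ contains $p:=r^{1-d}P_0$, the components $z_1,z_2$ of $z$ (because $az'$ is continuous), and hence $a'=\frac1dz_1^{d-1}p$.

By \eqref{Xr}, $p/\partial_rX$ is a smooth function of $(t,p,z,a',u_0')$. If $u_0'\in\cA$, the chain rule shows that $P_0/\partial_rX=r^{d-1}p/\partial_rX$ is $C^1$ in $(t,r)$ up to $r=0$.

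Conversely, assume that the solution is classical. Condition (ii) implies $p>0$ on $[0,R_0]$: take $\tilde u=0$ in \eqref{thr}, or note that $m_0=r^d/\kappa$ in the stationary case. Hence $\partial_rX(t,\cdot)\in\cA$ for each $t\geq0$. The coefficient of $u_0'$ in \eqref{Xr} is $\partial_{z_2}y(t;z)=t+O(t^2)$, uniformly in $r$. Solving \eqref{Xr} for $u_0'$ at a small time $t>0$ gives $u_0'\in\cA$.
\end{proof}

\begin{remark}\label{rem_ex}
Here are the examples announced in Remark \ref{rem_compare}; they are not used in the proof. Let $Y$ be a non-constant solution of \eqref{osc} with $\dot Y(0)=0$, and let $\Lambda=\max|\dot Y/Y|$. Given $\sigma\in C^1([0,1])$, constant near $0$, define data parametrically by
\[
r=\alpha Y(\sigma(\alpha)),\qquad u_0=\alpha\dot Y(\sigma(\alpha)),\qquad m_0=\alpha^d,\qquad 0\le\alpha\le1.
\]
If $r(\alpha)$ is $C^2$ and $r'(\alpha)>0$ on $[0,1]$, these data are consistent and satisfy (i). By \eqref{shift}, the inequality in \eqref{thr} at the point $r(\alpha)$ reads $\alpha|\sigma'(\alpha)|\Lambda<1$. Note that this inequality implies $r'(\alpha)>0$.

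First take $\sigma$ smooth with $0\le\sigma'\le1/\Lambda$, $\sigma(1)=0$ and $\sigma'(1)=1/\Lambda$. Then $r'(1)=Y(0)>0$, and the data are smooth. The inequality holds for $r<R_0$ but fails at $R_0$, and the density blows up at the free boundary in finite time.

Next take $\sigma=\frac1{2\Lambda}(\alpha-\frac12)_+^2$. Then (ii) holds, and $r(\alpha)$ is $C^2$ because $\dot Y(0)=0$. Since $\ddot Y(0)\ne0$, the function $\partial_r^2u_0$ jumps at $\alpha=\frac12$. So the global bulk solution is not classical.
\end{remark}

\section{Analysis of the period of the oscillator}\label{sec_T}

This section concerns only the equation \eqref{osc}.

\begin{proof}[Proof of Lemma \ref{lem_T}]
Consider the half of the orbit $\{H=E\}$ on which $y$ rises from $y_-$ to $y_+$. By the symmetry $\dot y\mapsto-\dot y$, it takes time $T(E)/2$. In its interior, $F=\dot y/y$ and $G=\kappa y^{-d}$ are positive and satisfy
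\[
\dot F=G-1-F^2,\qquad \dot G=-dFG.
\]
Put
\[
k=\frac{d-1}3,\qquad W=\frac{1-G}F,\qquad s=W-kF.
\]
Then $\dot W=dG+W^2+1-G=W^2+1+3kG$, and so
\begin{equation}\label{pos}
\dot s=W^2+1+k+2kG+kF^2>0.
\end{equation}
Subtracting $s^2=W^2-2k(1-G)+k^2F^2$, we obtain the Riccati identity
\begin{equation}\label{ric}
\dot s=s^2+d+k(1-k)F^2.
\end{equation}

At both ends of the half-orbit $F\to0^+$, while $G>1$ at $y_-$ and $G<1$ at $y_+$. Hence, by \eqref{pos}, $s$ increases from $-\infty$ to $+\infty$. Along the half-orbit we can therefore write $F=F_E(s)$, with $F_E$ continuous and positive on $\R$. Now \eqref{ric} gives
\begin{equation}\label{period}
\frac{T(E)}2=\int_{-\infty}^{\infty}\frac{\rd s}{s^2+d+k(1-k)F_E(s)^2},
\end{equation}
where the denominator is positive by \eqref{pos}.

The pair $(s,F)$ determines $G=1-F(s+kF)$, hence $y$ and $\dot y$, and hence $E$. So for $E_1\ne E_2$ the graphs of $F_{E_1}$ and $F_{E_2}$ are disjoint, and one lies strictly above the other on all of $\R$. Since $k(1-k)=\frac19(d-1)(4-d)\ne0$, formula \eqref{period} shows that $T(E_1)\ne T(E_2)$.
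\end{proof}

\begin{remark}\label{rem_s}
The variable $s$ has the following origin. As observed in \cite{R2}, $F$ solves the Li\'enard equation $\ddot F+(d+2)F\dot F+dF+dF^3=0$. Sabatini's method \cite{Sab} studies the period of such an equation through the angular speed in a modified phase plane, here the plane of $(F,\dot F+\frac{d+2}3F^2)$, and $-s$ is the slope in that plane. The inequality \eqref{pos} makes $s$ a valid parameter on every orbit, however large.

Formula \eqref{period} also explains the exceptional dimension: for $d=4$ we have $k=1$ and $T\equiv\pi$. Moreover, $\max F_E=\max_{\{H\le E\}}v/y$ increases with $E$, so the graphs of the $F_E$ are ordered by energy. Thus $T$ is strictly decreasing for $d=2,3$ and strictly increasing for $d\ge5$, which recovers the monotonicity known from \cite{AL,And}.
\end{remark}

\end{document}
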